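# Dynamical moderate deviations beyond the complete graph: critical Ising dynamics on expanders and random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collet and Kraaij proved path-space moderate deviation principles for the magnetization of the Curie–Weiss model. We prove their critical principle, on the whole range of scales, for every interaction with bounded absolute row sums that lies within a fixed small operator-norm distance of the Curie–Weiss interaction. The magnetization is then not Markov, and the coefficients of the rate function are renormalized. This gives the dynamical moderate deviation principle and the diffusion limit for the critical Ising model on random $d$-regular graphs, for every large *fixed* $d$. On regular graphs whose nontrivial normalized eigenvalues tend to zero, the Curie–Weiss rate function holds unchanged after a shift of the critical point.

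## 1. Introduction

### 1.1 Previous results

Let $m(t)$ be the magnetization of the Curie–Weiss Glauber dynamics with $n$ spins. Let $1\ll b_n\ll n^{1/4}$ and $\beta=1+\kappa b_n^{-2}$, with $\kappa\ge0$. Collet and Kraaij [CK] proved that $b_nm(b_n^2t)$ satisfies a path-space large deviation principle (LDP) with speed $nb_n^{-4}$ and Lagrangian
$$\tfrac18\,|v-2(\kappa x-x^3/3)|^2. \tag{1.1}$$
They also proved Gaussian moderate deviations around each fixed point and, complementing [CD], diffusion limits.

These results have been extended to random fields [CK2], self-organized criticality [CGK] and dissipation [CK3]. General weakly interacting systems are treated on the Gaussian scale in [BW]. In all these works the interaction is all-to-all, so that an order parameter or the empirical measure is Markov.

On expanders and random graphs, the known critical limit theorems concern equilibrium. They cover dense Erdős–Rényi graphs [KLS] and well-connected graphs of degree above roughly $\sqrt n$ [DM]. Prodromidis and Sly [PS] recently reached random graphs of fixed degree, and deduced a lower bound of order $\sqrt n$ on the mixing time. Critical dynamical weak limits are known in other settings, such as Kac interactions [MW] and reaction–diffusion processes [DL]. To my knowledge, neither a path-space moderate deviation principle nor a diffusion limit was known for the critical dynamics on sparse random graphs.

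### 1.2 The model

For $\sigma\in\{\pm1\}^n$ put $M=\sum_i\sigma_i$ and $m=M/n$. Let $\Pi$ be the matrix with all entries $1/n$. We consider interactions $J=\beta\Pi+K$, where $K$ is real and symmetric and
$$\Lambda^{-1}\le\beta\le\Lambda,\qquad \max_i\sum_j|K_{ij}|\le\Lambda,\qquad \lambda:=\|K\|_{2\to2}\le\lambda_0. \tag{H}$$
Here $\Lambda\geq 1$ is arbitrary and $\lambda_0=\lambda_0(\Lambda)>0$ is a small constant, independent of $n$. No condition is imposed on the signs or geometry of $K$.

Spin $i$ flips at rate $c_i=\exp(-\sigma_i(J\sigma)_i)$. The generator $L$ is reversible for $\mu\propto e^{\sigma\cdot J\sigma/2}$. For $K=0$ this is the dynamics of [CK]. A $d$-regular graph with adjacency matrix $A$ corresponds to $J=\beta A/d$, that is, $K=\beta(A/d-\Pi)$.

For $h\in\mathbb R$ define reference measures and rates by
$$\nu_h\propto e^{\sigma\cdot K\sigma/2+hM},\qquad c_i^h=e^{-\sigma_i((K\sigma)_i+h)}.$$
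The corresponding generator $L_h$ is reversible for $\nu_h$. Put $P_t=e^{tL_0}$, $\bar m(h)=\nu_h(m)$, and
$$\chi=\bar m'(0),\qquad g=-\frac{\bar m'''(0)}{2\chi^4},\qquad \tau=\frac1n\int_0^\infty\nu_0(M\,P_tM)\,dt,\qquad D=\frac{\chi^2}{2\tau}.$$
These numbers depend only on $K$. We will show that
$$\chi,\ g,\ D=1+O(\lambda^{1/4}). \tag{1.2}$$

An initial law is *canonical* if its conditional law given $M$ is $\mu(\cdot\mid M)$. The law of $M$ itself is arbitrary. When $K=0$ this is no restriction, because $M$ is then Markov.

Our speeds satisfy either $r_n\to\infty$ or $r_n\equiv1$. Events $\mathcal A_n$ are *negligible* if $r_n^{-1}\log\mathbb P(\mathcal A_n)\to-\infty$.

**Definition.** Processes $X_n$ *have drift $p$ and variance $v$ at speed $r_n$* if the applicable statement below holds in the Skorokhod space $D_{\mathbb R}[0,\infty)$.

* If $r_n\to\infty$ and $X_n(0)$ satisfies an LDP with speed $r_n$ and good rate function $I_0$, then $X_n$ satisfies the LDP with speed $r_n$ and good rate function
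$$I(\gamma)=I_0(\gamma(0))+\frac1{2v}\int_0^\infty|\dot\gamma-p(\gamma)|^2\,dt,$$
where $I(\gamma)=\infty$ unless $\gamma$ is absolutely continuous.
* If $r_n\equiv1$ and $X_n(0)$ converges in law, then $X_n$ converges in law to the solution of $dY=p(Y)\,dt+\sqrt v\,dB$ with the limiting initial law.

In the proofs we always assume the applicable hypothesis on $X_n(0)$.

### 1.3 New results

**Theorem 1 (critical window).** Let $(\beta_n,K_n)$ satisfy (H). Let $b_n\to\infty$, with $r_n=nb_n^{-4}\to\infty$ or $r_n\equiv1$. Suppose that
$$b_n^2(\beta_n-1/\chi_n)\to\kappa\in\mathbb R,\qquad g_n\to g,\qquad D_n\to D.$$
Let the initial law be canonical or, more generally, have a density $f_n$ with respect to $\mu$ such that
$$\{\log f_n(\sigma(0))>\eta\, nb_n^{-2}\}\ \text{ is negligible for every }\eta>0. \tag{W}$$
Then $X_n(t)=b_nm(b_n^2t)$ has drift $2D(\kappa x-gx^3/3)$ and variance $4D$ at speed $r_n$. Thus the Lagrangian is
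$$\frac1{8D}\Big|v-2D\Big(\kappa x-\frac g3x^3\Big)\Big|^2 .$$
If $\sigma(0)\sim\mu$, the hypothesis on $X_n(0)$ holds automatically.

For the next result, let $G_1(x)=\cosh\beta x-x\sinh\beta x$ and $G_2(x)=\sinh\beta x-x\cosh\beta x$.

**Theorem 2 (Gaussian regimes).** Fix $\beta>0$ and a zero $m_*$ of $G_2$. Assume (H) and $\lambda_n\to0$. Let $m_n^*=0$ if $m_*=0$; otherwise let $m_n^*$ be the solution of $x=\bar m_n(\beta x)$ near $m_*$. Let $b_n\to\infty$, with $r_n=nb_n^{-2}\to\infty$ or $r_n\equiv1$, and assume $\lambda_n^2\log n=o(r_n)$. For canonical initial laws, $b_n(m(t)-m_n^*)$ has drift $2G_2'(m_*)x$ and variance $4G_1(m_*)$ at speed $r_n$.

The case $K=0$ of these two theorems contains all six main results of [CK] (Theorems 2.3–2.8).

**Corollary 3 (fixed degree).** There is $d_0$ such that the following holds for each $d\ge d_0$. Let $J=\theta A$ at the critical point $(d-1)\tanh\theta=1$. There are a constant $D_d>0$ and sets $\mathcal G_n$ of $d$-regular graphs on $n$ vertices ($nd$ even), of uniform probability tending to one, with this property. Along every sequence of graphs in $\mathcal G_n$, and for all $b_n$ and initial laws allowed in Theorem 1, the conclusion of that theorem holds with
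$$\kappa=0,\qquad g=g_d:=\frac{(d-1)(d-2)}{d^2},\qquad D=D_d .$$
In particular, in equilibrium $n^{1/4}m(\sqrt n\,t)$ converges to the stationary solution of
$$dY=-\tfrac23D_d\,g_d\,Y^3dt+2\sqrt{D_d}\,dB.$$

**Corollary 4 (growing degree).** Consider simple $d_n$-regular graphs with $\|A/d_n-\Pi\|_{2\to2}\to0$, and let $J=\beta_nA/d_n$. The degree may grow arbitrarily slowly. There are critical points
$$\beta_n^c=1+\frac{1+o(1)}{d_n}+O(1/n)$$
such that, for $\beta_n=\beta_n^c+(\kappa+o(1))b_n^{-2}$, Theorem 1 holds with the Lagrangian (1.1). In particular, if $\beta_n=1$ and $b_n^2/d_n\to s<\infty$, the Lagrangian is (1.1) with $\kappa=-s$.

So at $\beta=1$ the critical theorem of [CK] remains true on these graphs when $b_n^2\ll d_n$, and fails when $b_n^2\asymp d_n$.

We do not compute $d_0$, and small degrees remain open. We also do not treat the non-quadratic mean-field potentials considered in Section 3 of [CK].

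### 1.4 Method

For fixed degree, the drift $LM$ is not a function of $M$, and its fast fluctuations contribute to the rate function. We therefore replace $M$ by an approximation of $(-L_0)^{-1}M$, in the spirit of Kipnis and Varadhan [KV]. The remaining error is controlled by a Feynman–Kac version of Gross's hypercontractivity argument [Gr]. Its exponent is chosen so that no power of $n$ is lost, which is what gives the full range of $b_n$.

The Gaussian decompositions of the measures come from [BB]; see also [BBD]. Differentiating a Langevin flow, as in Lemma 7, is in the spirit of Helffer and Sjöstrand [HS].

## 2. Estimates for the reference measures

Constants $C,c>0$ depend only on $\Lambda$, and subscripts show further dependence. We decrease $\lambda_0$ finitely many times, and take $n$ large.

Let $\sigma^i$ be $\sigma$ with spin $i$ flipped, and put
$$F^i(\sigma)=F(\sigma^i),\quad \partial_iF=\tfrac12\sigma_i(F-F^i),\quad |\partial F|^2=\sum_i(\partial_iF)^2,\quad [F]=\max_i\|\partial_iF\|_\infty .$$
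The Dirichlet form of $L$ is $\mathcal E(F)=2\sum_i\mu(c_i(\partial_iF)^2)\asymp\mu|\partial F|^2$. Likewise $\mathcal E_0(F)\asymp\nu_0|\partial F|^2$ for $L_0$.

Put $\Gamma=K+2\lambda I$, so that $\lambda I\le\Gamma\le3\lambda I$. By Gaussian integration, $\nu_h$ can be sampled in two steps. First draw $\phi\in\mathbb R^n$ with density proportional to
$$e^{-\phi\cdot\Gamma^{-1}\phi/2}\prod_i\cosh(\phi_i+h). \tag{2.1}$$
Then draw independent spins with means $\tanh(\phi_i+h)$. If $K=0$, take $\phi=0$. For $\lambda\le1/6$, the negative logarithm of (2.1) has Hessian at least $1/(6\lambda)\ge1$.

**Lemma 5** (after [BB]). For every $h$, $\operatorname{Ent}_{\nu_h}F^2\le10\,\nu_h|\partial F|^2$.

*Proof.* Given $\phi$, the two-point log-Sobolev inequality [DS] and tensorization bound the conditional entropy by $2\,\mathbb E(|\partial F|^2\mid\phi)$. Put $\Theta=\mathbb E(F^2\mid\phi)$. Then
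$$|\partial_{\phi_i}\Theta|=(1-\tanh^2(\phi_i+h))\,\big|\mathbb E(\partial_i(F^2)\mid\phi)\big|\le4\,\mathbb E(|F\,\partial_iF|\mid\phi).$$
Hence $|\nabla\sqrt\Theta|^2\le4\,\mathbb E(|\partial F|^2\mid\phi)$. The Bakry–Émery criterion gives $\operatorname{Ent}\Theta\le8\,\nu_h|\partial F|^2$. Add the two bounds. ∎

Consequently $\operatorname{Var}_{\nu_h}F\le5\nu_h|\partial F|^2$, the spectral gap of $L_0$ is at least $c$, and
$$\Big|\frac d{dh}\nu_hF\Big|=|\operatorname{Cov}_{\nu_h}(F,M)|\le5n[F]. \tag{2.2}$$

**Lemma 6.** Write $\psi_h(F)=\log\nu_h(e^{F-\nu_hF})$. For all $a,h\in\mathbb R$ and $f\ge0$:

1. $\psi_h(aF)\le Ca^2n[F]^2$.
2. $|\operatorname{Cov}_{\nu_h}(f,F)|\le C[F]\sqrt{n\,\nu_h(f)\operatorname{Ent}_{\nu_h}f}$.
3. If $|\partial F|^2\le Y$ and $[F],[Y]\le\ell$, then $\psi_h(aF)\le a^2\{C\nu_0(Y)+C_\ell\, n(|a|+|h|)\}$.
4. If $|h|\le\Lambda$, then $\psi_h(aF)\le Ca^2\max|\partial F|^2$.

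*Proof.* Let $\nu^a\propto e^{aF}\nu_h$, and let $H_a$ be its relative entropy with respect to $\nu_h$. We have
$$(\partial_ie^{aF/2})^2\le\tfrac14a^2(\partial_iF)^2\max(e^{aF},e^{aF^i}).$$
So Lemma 5 gives $H_a\le Ca^2\nu^a|\partial F|^2$ when $|a|[F]\le1$. If $|h|\le\Lambda$, this holds for all $a$, because $\nu_h(\sigma^i)\le C\nu_h(\sigma)$.

Herbst's identity $\frac d{da}(\psi_h(aF)/a)=H_a/a^2$ now gives (4), and gives (1) for $|a|[F]\le1$. For larger $|a|$, (1) follows from $|F-\nu_hF|\le2n[F]$.

Optimizing over $a$ in the entropy inequality
$$a\operatorname{Cov}_{\nu_h}(f,F)\le\operatorname{Ent}_{\nu_h}f+\nu_h(f)\,\psi_h(aF) \tag{2.3}$$
gives (2).

If $|a|\ell\le1$, then (2) and (2.2) give $\nu^a(Y)\le\nu_0(Y)+C_\ell n(|a|+|h|)$, and Herbst's identity gives (3). If $|a|\ell>1$, (3) follows from (1). ∎

Dobrushin's condition need not hold for $K$. The next lemma uses contraction in $\ell^p$, for finite $p$, in its place.

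**Lemma 7.**

1. $\sup_h|\bar m^{(k)}(h)-\tanh^{(k)}(h)|\le C\lambda^{1/4}$ for $0\le k\le4$.
2. Suppose the multilinear extension of $F$ satisfies $|\nabla F|\le\ell\sqrt n$ and $\|\nabla^2F\|_{2\to2}\le\ell$ on $[-1,1]^n$. Then $|\frac{d^2}{dh^2}\nu_hF|\le C\ell n$.

*Proof.* Use the normalized norms $\|x\|_p=(n^{-1}\sum|x_i|^p)^{1/p}$. Riesz–Thorin interpolation gives
$$\|\Gamma\|_{p\to p}\le\eta:=C\lambda^{1/4}\le\tfrac12\qquad(2\le p\le8).$$
With functions acting coordinatewise, consider
$$\phi_t=\int_0^te^{s-t}\,\Gamma z_s\,ds+\int_0^te^{s-t}\sqrt{2\Gamma}\,dB_s,\qquad z_t=\tanh(\phi_t+h).$$
This Langevin diffusion is reversible for (2.1). It contracts under synchronous coupling, so its law converges to (2.1). Hence $\mathbb EF(z_t)\to\nu_hF$ for multilinear $F$. Also $\mathbb E\|\phi_t\|_2\le C\sqrt\lambda$.

The noise does not depend on $h$. Thus $v_k=\partial_h^k\phi_t$ satisfies $v_k(t)=\int_0^te^{s-t}\Gamma\,\partial_h^kz_s\,ds$. By the chain rule,
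$$\partial_h^kz=\tanh^{(k)}(\phi+h)+\tanh'(\phi+h)\,v_k+R_k .$$
Here $R_k$ is a finite sum of products $v_{k_1}\cdots v_{k_l}$ with bounded coefficients, where $l\ge1$, $1\le k_j<k$ and $\sum k_j\le k$.

We claim that $\sup_t\|v_k\|_{8/k}\le C\eta$ for $1\le k\le4$. If this holds below $k$, Hölder's inequality gives $\|R_k\|_{8/k}\le C\eta$. Therefore
$$\sup_{t\le T}\|v_k\|_{8/k}\le\eta\Big(C+\sup_{t\le T}\|v_k\|_{8/k}\Big),$$
which proves the claim by induction. It follows that, pathwise,
$$\|\partial_h^kz_t-\tanh^{(k)}(\phi_t+h)\|_2\le C\eta .$$

This proves (1) with $n^{-1}\sum_i\mathbb Ez_{t,i}$ in place of $\bar m$. It also gives
$$|\partial_h^2F(z_t)|=|\partial_hz_t\cdot\nabla^2F\,\partial_hz_t+\nabla F\cdot\partial_h^2z_t|\le C\ell n.$$
Uniform derivative bounds pass to a smooth pointwise limit, by taking finite differences. Let $t\to\infty$. ∎

**Lemma 8.** We have $L_hM=(-2M+E_1)\cosh h+(2n+E_2)\sinh h$, where $|E_j|\le C\lambda n$ and $|\partial E_j|\le C\lambda\sqrt n$. Moreover, (1.2) holds.

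*Proof.* The identity holds with $E_1=-2\sum\sigma_i(c_i^0-1)$ and $E_2=2\sum(c_i^0-1)$. Put $y=K\sigma$, so that $|y|\le\lambda\sqrt n$. Both functions have the form $E=\sum_iq(\sigma_i,y_i)$, with $q(\pm1,\cdot)$ smooth and $q(\pm1,0)=0$. Thus $|E|\le C\lambda n$, and
$$\partial_jE=\sum_iK_{ij}\,q'(\sigma_i,y_i)+O\Big(\sum_iK_{ij}^2+|y_j|+|K_{jj}|\Big).$$
Since $\sum_iK_{ij}^2\le\lambda^2$, the gradient bound follows.

Next, $2(-L_0)^{-1}M=M+(-L_0)^{-1}E_1$. The spectral gap and the Poincaré inequality give $|2\tau-\chi|\le C\lambda$. Together with Lemma 7(1), this proves (1.2). ∎

We take $\lambda_0$ so small that $\chi,g,D\in[1/2,2]$.

**Lemma 9.** For $|h|\le\Lambda$ and every possible value $k$ of $M$,
$$\nu_h(M=k)\ge n^{-C}\exp\{-C(k-n\bar m(h))^2/n\}.$$

*Proof.* Put $H(k)=-\log\nu_h(M=k)$. Always $H(k)\le Cn$ and $|\bar m(h)|\le1-2c$. So it suffices to treat $|k/n-\bar m(h)|\le c$.

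Let $q_\pm$ be the total rates at which $M$ increases and decreases under $L_h$. Then $[q_\pm]\le C$ and $\nu_hq_+=\nu_hq_-$. In the range considered, $q_\pm\ge cn$. Detailed balance gives
$$e^{-H(k)}\nu_h(q_+\mid M=k)=e^{-H(k+2)}\nu_h(q_-\mid M=k+2).$$
By Lemma 6(2), $|\nu_h(q_\pm\mid M=k)-\nu_hq_\pm|\le C\sqrt{nH(k)}$. Hence
$$|H(k+2)-H(k)|\le Cn^{-1/2}\big(\sqrt{H(k)}+\sqrt{H(k+2)}\big).$$
So $\sqrt H$ is $Cn^{-1/2}$-Lipschitz in this range. By Chebyshev's inequality, some $k'$ within $C\sqrt n$ of $n\bar m(h)$ has $H(k')\le\log(2n+2)$. The result follows. ∎

Finally, counting the expected number of jumps into a set $\mathcal B$ gives
$$\mathbb P_\mu(\sigma(s)\in\mathcal B\text{ for some }s\le t)\le(1+Cnt)\,\mu(\mathcal B). \tag{2.4}$$

## 3. A martingale criterion

Let $X=X_n$ be a function of the time-rescaled chain. Write $r=r_n$ and $\zeta_R=\inf\{t:|X_t|>R\}$.

**Lemma 10.** Let $v>0$, and let $p$ be linear, or cubic with negative leading coefficient. Suppose that for every $k\in\mathbb N$ and all large $n$ there is a Dynkin martingale $N$ of the chain, with $N_0=0$ and jumps at most $1/(kr)$, such that outside an event of probability $e^{-kr}$,
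$$\Big|X_t-X_0-\int_0^tp(X_s)\,ds-N_t\Big|\le\frac1k\quad(t\le k\wedge\zeta_k),$$
$$\Big|r\frac{d\langle N\rangle_t}{dt}-v\Big|\le\frac1k\quad(t<k\wedge\zeta_k).$$
Then $X_n$ has drift $p$ and variance $v$ at speed $r_n$.

*Proof.* Choose $k=k_n\to\infty$ slowly enough that the hypothesis applies. Stop $N$ at the earlier of $k\wedge\zeta_k$ and the first violation of the bracket bound. Continue it with $\sqrt{v/r}$ times an independent Brownian motion, and call the result $\tilde N$. It satisfies the jump and bracket bounds at all times.

If $r\equiv1$, the martingale central limit theorem [EK, Theorem 7.1.4] gives $\tilde N\Rightarrow\sqrt v\,B$ for every sequence of initial configurations. So $(X_0,\tilde N)$ converges in law, with independent limits.

Suppose $r\to\infty$. For a compactly supported step function $\varphi$, the exponential compensator of $r\int\varphi\,d\tilde N$ is $r(\frac v2\int\varphi^2+o(1))$, with a deterministic bound on the error. The Gärtner–Ellis theorem gives the finite-dimensional Gaussian LDP. Doob's inequality for the same exponential martingales gives
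$$\limsup_n r^{-1}\log\mathbb P\Big(\sup_{s\le t\le s+u}|\tilde N_t-\tilde N_s|>\eta\Big)\le-\frac{\eta^2}{2vu},$$
and hence exponential tightness, with rate infinite off the continuous paths. So $\tilde N$ satisfies the LDP with rate $\frac1{2v}\int\dot\omega^2$. This holds for every sequence of initial configurations. Therefore $(X_0,\tilde N)$ satisfies the LDP with rate $I_0(x)+\frac1{2v}\int\dot\omega^2$.

Let $y=\Xi(x,\omega)$ solve $y_t=x+\int_0^tp(y_s)ds+\omega_t$. In the supremum norm on $[0,T]$, the map $\Xi$ is bounded on bounded sets. In the cubic case this is because $|y-\omega|$ decreases whenever it exceeds $\|\omega\|_\infty+C_p$. By Gronwall's lemma, $\Xi$ is also Lipschitz on bounded sets.

Work outside the exceptional event, and suppose $|X_0|+\sup_{t\le T}|\tilde N_t|\le\ell$. On $[0,T\wedge\zeta_k]$ we have $X=\Xi(X_0,\tilde N+e)$ with $\|e\|_\infty\le1/k$. So $|X|\le C_{\ell,T}$ there, which forces $\zeta_k>T$ for large $n$. It follows that
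$$\sup_{t\le T}|X_t-\Xi(X_0,\tilde N)_t|\le C_{\ell,T}/k.$$
Letting $n\to\infty$ and then $\ell\to\infty$, we see that any fixed discrepancy between $X$ and $\Xi(X_0,\tilde N)$ on $[0,T]$ is negligible. The contraction principle [DZ, §4.2], or the continuous mapping theorem, finishes the proof. ∎

## 4. Proof of Theorem 1

Write
$$\varepsilon=1/b_n,\qquad r=n\varepsilon^4\ge1,\qquad U(x)=\kappa x-gx^3/3,\qquad \Omega_R=\{|m|\le R\varepsilon\}.$$
Then $\beta\chi=1+O(\varepsilon^2)$, $n\varepsilon^3\to\infty$, and $n\varepsilon^2\gg r+\log n$. Constants may now depend on $\kappa$, but $\lambda_0$ will not. The threshold for $n$ may depend on all fixed parameters.

### 4.1 The auxiliary field

Gaussian integration gives $\mu=\int\nu_h\,\rho(h)\,dh$, where $\rho$ is the probability density defined by
$$\rho\propto e^{-nW},\qquad W(0)=0,\qquad W'=-\Delta/\beta,\qquad \Delta(h)=\beta\bar m(h)-h .$$
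Under the joint law $\pi$ of $(\sigma,h)$,
$$h=\beta m+\sqrt{\beta/n}\,Z, \tag{4.1}$$
with $Z$ standard normal and independent of $\sigma$. By Lemma 7 and the oddness of $\bar m$,
$$\Delta(h)=(\beta\chi-1)h-\tfrac13\beta\chi^4g_nh^3+O(h^4). \tag{4.2}$$
These facts do not use criticality. In the critical window, the bound on $\bar m'''$ also gives
$$|\Delta(h)|\le C(\varepsilon^2|h|+|h|^3)\qquad(h\in\mathbb R). \tag{4.3}$$

For small $\lambda_0$, Lemma 7 gives $\bar m'''(0)\le-1$ and an absolute bound on $\bar m^{(4)}$. So there is an absolute $h_0>0$ with
$$W(h)\ge h^4/48-C\varepsilon^2h^2\qquad(|h|\le h_0).$$
For $h\ge h_0$, compare $W'(h)=h/\beta-\bar m(h)$ with $h-\tanh h$, using Lemma 7 and $1/\beta=\chi+o(1)$. After decreasing $\lambda_0$, this gives $W'(h)\ge c$. Hence $W(h)\ge c|h|$ for $|h|\ge h_0$.

The two lower bounds give $\int e^{-nW}\le\varepsilon e^{Cr}$. With (4.3), we get
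$$-\log\rho(h)\le\log\varepsilon+Cr+Cn(\varepsilon^2h^2+h^4). \tag{4.4}$$

*Canonical laws satisfy* (W). Let $|k|\le Rn\varepsilon$ be a possible value of $M$. For $|h-\beta k/n|\le n^{-1/2}$, (4.3) gives $|\bar m(h)-k/n|\le C_R\varepsilon^3+Cn^{-1/2}$. Integrating Lemma 9 over these $h$ and using (4.4) yields
$$\mu(M=k)\ge n^{-C}e^{-C_Rr}.$$
So $\log f_n\le C\log n+C_Rr=o(n\varepsilon^2)$ on $\Omega_R$. Now (W) follows from the tightness, or exponential tightness, of $X_n(0)$.

*The equilibrium start.* By (4.2), $nW(\beta\varepsilon x)/r\to gx^4/12-\kappa x^2/2$ locally uniformly. The lower bounds on $W$ control the tails. Laplace's method, or dominated convergence when $r\equiv1$, gives the LDP or weak limit for $h/(\beta\varepsilon)$. By (4.1) and $n\varepsilon^2\gg r$, the same holds for $m/\varepsilon$.

### 4.2 The corrector

**Lemma 11.** For $t\le S$,
$$[P_tM]+\max_j\sum_k\|\partial_j\partial_kP_tM\|_\infty\le C_S.$$

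*Proof.* Write $L_0=\sum_ia_i\partial_i$, where $a_i=2\sinh(K\sigma)_i-2\sigma_i\cosh(K\sigma)_i$. Put $w_{ij}=\mathbf 1_{i=j}+|K_{ij}|$. Then $|\partial_ja_i|\le Cw_{ij}$ and $|\partial_j\partial_ka_i|\le Cw_{ij}w_{ik}$. The discrete product rule gives
$$\partial_jL_0F=L_0\partial_jF+\sum_i(\partial_ja_i)(\partial_iF)^j .$$
Let $x_j=\|\partial_jP_tM\|_\infty$ and $y_{jk}=\|\partial_j\partial_kP_tM\|_\infty$, so that $y_{jj}=0$. Apply the identity once and twice. Since $P_t$ contracts the supremum norm, Duhamel's formula gives
$$x_j(t)\le1+C\int_0^t\sum_iw_{ij}x_i\,ds,$$
$$y_{jk}(t)\le C\int_0^t\sum_i\big(w_{ij}y_{ik}+w_{ik}y_{ij}+w_{ij}w_{ik}x_i\big)\,ds .$$
The matrix $(w_{ij})$ has bounded row and column sums. Sum the second inequality over $k$, maximize both over $j$, and apply Gronwall's lemma. ∎

Fix $S\ge1$ and define
$$\Phi=\int_0^SP_tM\,dt,\qquad \Psi=P_SM,\qquad F_1=L_0\Phi=\Psi-M,$$
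$$F_2=2\sum_ic_i^0\,\partial_i\Phi,\qquad Q=4\sum_ic_i^0(\partial_i\Phi)^2 .$$
By Lemma 11, each $F\in\{\Phi,F_1,F_2,Q,|\partial\Psi|^2\}$ satisfies $[F]\le C_S$ and $|F|\le C_Sn$. Lemma 7(2) applies to $\Phi$ and to $P_tM$, because the derivatives of a multilinear extension are averages of discrete derivatives.

Put $\delta=e^{-cS}$, where $c$ is the lower bound on the spectral gap. Since $\nu_0M^2$ and $\mathcal E_0(M)$ are $O(n)$, the spectral theorem gives
$$\begin{aligned}
\nu_0(M\Phi)&=n(\tau+O(\delta)), &\qquad \nu_0Q&=2\mathcal E_0(\Phi)=2n(\tau+O(\delta)),\\
\chi_S:=\nu_0F_2/n&=\mathcal E_0(M,\Phi)/n=\chi+O(\delta), &\nu_0|\partial\Psi|^2&\le Cn\delta .
\end{aligned} \tag{4.5}$$
The constants in (4.5) do not depend on $S$.

Since $c_i^h=c_i^0(\cosh h-\sigma_i\sinh h)$, we have the exact identities
$$L_h\Phi=F_1\cosh h+F_2\sinh h,\qquad L\Phi=F_1\cosh\beta m+F_2\sinh\beta m . \tag{4.6}$$

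**Lemma 12.** For large $n$ and all $a,h\in\mathbb R$,
$$\nu_h(L\Phi)=n\chi_S\Delta(h)+O_S(1+n\varepsilon^2h^2+nh^4), \tag{4.7}$$
$$\psi_h(aL\Phi)\le a^2n\{C\delta+C_S(|a|+|h|)\}. \tag{4.8}$$

*Proof.* For $|h|>1$, (4.7) follows from $|L\Phi|\le C_Sn$. For $|h|\le1$, Taylor's formula in (4.6) gives
$$L\Phi=L_h\Phi+(\beta m-h)(F_1\sinh h+F_2\cosh h)+O_S\big(n(\beta m-h)^2\big).$$
Take expectations under $\nu_h$. The first term has mean zero. The Poincaré inequality gives $\operatorname{Var}m=O(1/n)$ and $\operatorname{Cov}(m,F_j)=O_S(1)$. Using (2.2) for $F_2$, we obtain
$$\nu_h(L\Phi)=n\Delta(h)\big(\chi_S+O_S(|h|)\big)+O_S\big(1+n\Delta(h)^2\big).$$
Now (4.3) gives (4.7).

The product rule in (4.6) gives $[L\Phi]\le C_S$ and
$$\partial_iL\Phi=\partial_i\Psi+(\beta F_2/n-1)+O_S(|m|+1/n).$$
Thus $|\partial L\Phi|^2\le Y$, where
$$Y=3|\partial\Psi|^2+3n(\beta F_2/n-1)^2+C_S(nm^2+1),\qquad [Y]\le C_S.$$
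By (4.5) and the Poincaré inequality,
$$\nu_0Y\le Cn\delta+Cn(\beta\chi-1)^2+C_S.$$
Because $\beta\chi\to1$, this is at most $Cn\delta$ for large $n$. Lemma 6(3) gives (4.8). ∎

### 4.3 Two functional inequalities

The error in the drift is
$$V=\frac{L\Phi}{n\varepsilon^3}-\chi_S\,U(m/\varepsilon).$$
Put $\mathcal D(f)=\varepsilon^{-2}\mathcal E(\sqrt f)$. By Lemma 5, there is a constant $C_1\ge1$ with
$$\int\operatorname{Ent}_{\nu_h}(f)\,\rho(h)\,dh\le C_1\varepsilon^2\mathcal D(f). \tag{4.9}$$

**Lemma 13.** Let $n\ge n_0(R,S)$. For every $\mu$-probability density $f$ supported in $\Omega_R$, every $w\in[\varepsilon^2,1]$ and every $|\alpha|\ge1$,
$$\operatorname{Ent}_\mu f\le C_1(\varepsilon^2+w^2)\,\mathcal D(f)+C_Rr+\log(1/w), \tag{4.10}$$
$$\alpha r\,\mu(fV)\le\frac w2\,\mathcal D(f)+\frac{C\delta|\alpha|^3r}{w}. \tag{4.11}$$

*Proof.* The function $\varphi(h)=\rho(h)\nu_h(f)$ is the density of (4.1) when $\sigma\sim f\mu$. In particular, $\int|h|^j\varphi\le C_R\varepsilon^j$ for $j\le4$. The chain rule for entropy, with (4.9) and (4.4), gives
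$$\operatorname{Ent}_\mu f\le C_1\varepsilon^2\mathcal D(f)+\int\varphi\log\frac\varphi\rho\le C_1\varepsilon^2\mathcal D(f)+\log(\varepsilon\|\varphi\|_\infty)+C_Rr .$$
Next, $\varphi'=\rho\operatorname{Cov}_{\nu_h}(f,M)-nW'\varphi$. By Lemma 6(2), Cauchy–Schwarz, (4.9) and (4.3),
$$\varepsilon\|\varphi\|_\infty\le\varepsilon\int|\varphi'|\le C\sqrt{r\mathcal D(f)}+C_Rr\le C_R\,r\sqrt{1+\mathcal D(f)}.$$
Since $\frac12\log(1+x)\le\log(1/w)+w^2x$, this proves (4.10).

For (4.11), decompose
$$\mu(fL\Phi)=\int\varphi\,\nu_h(L\Phi)+\int\rho\operatorname{Cov}_{\nu_h}(f,L\Phi).$$
By (4.7), (4.2) and (4.1), the first integral equals $n\varepsilon^3\{\chi_S\,\mu(fU(m/\varepsilon))+o(1)\}$, uniformly in $f$. Therefore
$$r\,\mu(fV)=\varepsilon\int\rho\operatorname{Cov}_{\nu_h}(f,L\Phi)+o(r).$$
Apply (2.3) and (4.8) with $a=2C_1\alpha\varepsilon^3/w$, noting that $|a|\le2C_1|\alpha|\varepsilon$. Integrate against $\rho$ and multiply by $w/(2C_1\varepsilon^2)$. With (4.9), this gives
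$$\alpha r\,\mu(fV)\le\frac w2\mathcal D(f)+\frac{2C_1\alpha^2r}{w}\big(C\delta+C_{R,S}|\alpha|\varepsilon\big)+|\alpha|\,o(r).$$
For large $n$ this implies (4.11), uniformly in $\alpha$ and $w$. ∎

### 4.4 The integrated error

From now on time is rescaled: $\sigma_t=\sigma(t/\varepsilon^2)$. Put $\mathcal I_t=\int_0^tV(\sigma_s)\,ds$.

**Proposition 14.** For all $R,T,\eta>0$,
$$\lim_{S\to\infty}\limsup_{n\to\infty}\frac1r\log\mathbb P\Big(\sup_{t\le T\wedge\zeta_R}|\mathcal I_t|>\eta\Big)=-\infty .$$

*Proof.* By (W), we may restrict to the event $\mathcal A=\{f_n(\sigma_0)\le e^{n\varepsilon^2}\}$.

*Step 1: the exponent.* Let $w(0)=\varepsilon^2$. Let $w$ solve
$$\dot w=\frac{w}{2C_1(\varepsilon^2+w^2)}$$
until it reaches $1$, and keep it equal to $1$ afterwards. Put $q=1+w$ and $\vartheta(t)=\int_0^tds/w(s)$. Then
$$\vartheta(T)\le T+2C_1\int_{\varepsilon^2}^1\Big(\frac{\varepsilon^2}{w^2}+1\Big)dw\le T+4C_1. \tag{4.12}$$

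*Step 2: exponential moments.* We claim that for $0\le t_1<t_2\le T$ and $|\alpha|\ge1$,
$$\mathbb E\big[e^{\alpha r(\mathcal I_{t_2}-\mathcal I_{t_1})};\,\mathcal A,\ \zeta_R>t_2\big]\le\exp\big\{C_Rr+C\delta|\alpha|^3r\,(\vartheta(t_2)-\vartheta(t_1))\big\}. \tag{4.13}$$
By reversibility and the Feynman–Kac formula, the left side is $\mu(u_{t_2})$. Here $u_t\ge0$ vanishes off $\Omega_R$, and on $\Omega_R$ it solves
$$\partial_tu=\varepsilon^{-2}Lu+\alpha r\mathbf 1_{t>t_1}Vu,\qquad u_0=f_n\mathbf 1\{f_n\le e^{n\varepsilon^2}\}.$$
We may assume $u_0\not\equiv0$. With norms taken in $L^q(\mu)$,
$$\log\|u_0\|_{q(0)}\le w(0)\,n\varepsilon^2=r.$$

Let $f=u^q/\mu(u^q)$, which is a density supported in $\Omega_R$. The Stroock–Varopoulos inequality [DS] states that
$$\mathcal E(u,u^{q-1})\ge\frac{4(q-1)}{q^2}\,\mathcal E(u^{q/2}).$$
The prefactor is at least $w$, since $q\le2$. Differentiating the norm and then using Lemma 13, we get
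$$\begin{aligned}\frac d{dt}\log\|u_t\|_{q(t)}&\le\dot w\operatorname{Ent}_\mu f-w\,\mathcal D(f)+\mathbf 1_{t>t_1}\alpha r\,\mu(fV)\\&\le\dot w\,\big(C_Rr+\log(1/w)\big)+\mathbf 1_{t>t_1}\,C\delta|\alpha|^3r/w .\end{aligned}$$
The terms in $\mathcal D(f)$ were dropped because $\dot w\,C_1(\varepsilon^2+w^2)\le w/2$. Now integrate, using $\int_0^1\log(1/w)\,dw=1\le r$ and $\mu(u)\le\|u\|_q$. This proves (4.13).

*Step 3: chaining.* For each $k\ge0$, split $[0,T]$ into $2^k$ intervals of equal $\vartheta$-length. Call such an interval $[t_1,t_2]$ *bad* if
$$t_2<\zeta_R\quad\text{and}\quad|\mathcal I_{t_2}-\mathcal I_{t_1}|>\eta\,2^{-k/6}/10.$$
Apply (4.13) with $\alpha=\pm(2^k/\delta)^{1/3}$, and use (4.12). For small $\delta$, the probability that $\mathcal A$ occurs and some interval is bad is at most
$$\sum_{k\ge0}2^{k+1}\exp\Big\{r\Big(C_{R,T}-\frac{\eta\,2^{k/6}}{10\,\delta^{1/3}}\Big)\Big\}\le\exp\Big\{r\Big(C_{R,T}-\frac{\eta}{20\,\delta^{1/3}}\Big)\Big\}.$$
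Suppose no interval is bad. Every $[0,t)$ with $t<T\wedge\zeta_R$ is, up to endpoints, a disjoint union of at most one interval from each level. Since $\mathcal I$ is continuous and $\sum_k2^{-k/6}<10$, we get $|\mathcal I_t|\le\eta$ on $[0,T\wedge\zeta_R]$.

The constant $C_{R,T}$ does not depend on $S$, and $\delta\to0$ as $S\to\infty$. ∎

### 4.5 Conclusion

By symmetry, $\nu_0\Phi=0$. Lemma 7(2), (2.2) and (4.5) give
$$\nu_h\Phi=nh(\tau+O(\delta))+O_S(nh^2),\qquad \nu_hQ=2n(\tau+O(\delta))+O_S(n|h|).$$
By (4.1) and Lemma 6(1), each of
$$|h-\beta m|,\qquad |\Phi-\nu_h\Phi|/n,\qquad |Q-\nu_hQ|/n$$
exceeds $\delta\varepsilon$ with $\pi$-probability at most $2e^{-c_Sn\varepsilon^2}$. So for large $n$,
$$\Big|\frac{\Phi}{\beta\tau n\varepsilon}-\frac m\varepsilon\Big|+\Big|\frac Qn-2\tau\Big|\le C_R\delta \tag{4.14}$$
holds on $\Omega_{R+1}$ outside a set $\mathcal B$ with $\mu(\mathcal B)\le6e^{-c_Sn\varepsilon^2}$. By (2.4), and by (W) with $\eta=c_S/2$, a visit to $\mathcal B$ before rescaled time $T$ is negligible.

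Consider the martingale
$$N_t=\frac1{\beta\tau n\varepsilon}\Big(\Phi(\sigma_t)-\Phi(\sigma_0)-\varepsilon^{-2}\int_0^tL\Phi(\sigma_s)\,ds\Big).$$
Its jumps are at most $C_S\varepsilon^3/r$, and
$$r\,\frac{d\langle N\rangle_t}{dt}=\frac{e^{O(|m|)}}{(\beta\tau)^2}\,\frac Qn .$$
Since $\beta\chi\to1$, we have $2\tau/(\beta\tau)^2\to4D$ and $\chi_S/(\beta\tau)=2D+O(\delta)+o(1)$.

If $\zeta_R>0$, then $\sigma_t\in\Omega_{R+1}$ for all $t\le\zeta_R$. Hence, outside a negligible event, (4.14) gives
$$\Big|X_t-X_0-\int_0^t2D\,U(X_s)\,ds-N_t\Big|\le C_{R,T}\,\delta+C|\mathcal I_t|\qquad(t\le T\wedge\zeta_R),$$
$$\Big|r\frac{d\langle N\rangle_t}{dt}-4D\Big|\le C_R\,\delta\qquad(t<T\wedge\zeta_R).$$
Both statements are trivial if $\zeta_R=0$.

Given $k$, take $R=T=k$ and then take $S$ large. Proposition 14 shows that the hypothesis of Lemma 10 holds, with $p=2DU$ and $v=4D$. This proves Theorem 1. ∎

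## 5. Proof of Theorem 2

If $m_*\ne0$, then $\beta(1-m_*^2)<1$. So Lemma 7 shows that $m_n^*$ exists, is locally unique, and tends to $m_*$.

Put $\varepsilon=1/b_n$, $r=n\varepsilon^2$, $h=\beta m_n^*$ and $\Omega=\{|m-m_n^*|\le R\varepsilon\}$. The measure
$$\tilde\mu=e^{\beta n(m-m_n^*)^2/2}\,\nu_h$$
is a multiple of $\mu$, so (2.4) applies to it. By Lemma 9, a canonical law restricted to $\Omega$ is at most $n^Ce^{C_Rr}\tilde\mu$.

Let $\mathcal B\subset\Omega$ be the set where $|E_j-\nu_hE_j|>\eta n\varepsilon$ for some $j\in\{1,2\}$. It is empty if $K=0$. Otherwise Lemmas 6(4) and 8 give
$$\tilde\mu(\mathcal B)\le4\exp(C_Rr-c\eta^2r/\lambda_n^2).$$
By assumption, $r/\lambda_n^2\gg r+\log n$. Hence starting in $\Omega$ and visiting $\mathcal B$ before time $T$ is negligible.

Write $LM$ using Lemma 8, and subtract the identity $\nu_h(L_hM)=0$. On $\Omega\setminus\mathcal B$, with $X=(m-m_n^*)/\varepsilon$, this gives
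$$\frac{LM}{n\varepsilon}=\frac{2(G_2(m)-G_2(m_n^*))}{\varepsilon}+O(\eta+R\lambda_n)=2G_2'(m_*)X+O(\eta)+o(1).$$
The Dynkin martingale $N$ of $X$ has jumps of size $2\varepsilon/r$. On $\Omega$,
$$r\frac{d\langle N\rangle_t}{dt}=\frac4n\sum_ic_i=4G_1(m)+O(\lambda_n)=4G_1(m_*)+o(1).$$
Since $\eta$ is arbitrary, Lemma 10 applies. ∎

## 6. Regular graphs

In this section $K=\beta(A/d-\Pi)$ with $\beta\in[1/2,2]$, so we may take $\Lambda=4$.

### 6.1 Proof of Corollary 4

Regard $\chi$ as a function of $\beta$. With $F=\frac12\sigma\cdot(A/d-\Pi)\sigma$,
$$\frac{d\chi}{d\beta}=\frac1n\,\frac{d^2}{dh^2}\nu_hF\Big|_{h=0}.$$
The multilinear extension of $F$ has as Hessian the matrix $A/d-\Pi$ with its diagonal removed. So Lemma 7(2) gives $d\chi/d\beta=o(1)$, uniformly in $\beta$.

By (1.2), the function $\beta-1/\chi(\beta)$ therefore has derivative $1+o(1)$ and a unique zero $\beta_n^c\to1$. Theorem 1 applies with the stated $\kappa$ and with $g=D=1$.

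It remains to locate $\beta_n^c$. Let $K'=K+(\beta/n)I$, which has zero diagonal and norm at most $2\lambda$. Put $y=K'\sigma$. Then $\sum_iy_i=\beta m$, and for every $i$,
$$s:=\sum_j(K'_{ij})^2=\beta^2/d+O(1/n),\qquad s\le4\lambda^2 .$$
Under $\nu_0$, the conditional mean of $\sigma_i$ given the other spins is $\tanh y_i$. With $H=\sum_i(\tanh y_i-y_i)$, it follows that
$$n\chi=n+\sum_i\nu_0\big((M-\sigma_i)\tanh y_i\big)=n-\sum_i\nu_0(\tanh^2y_i)+\beta\chi+\nu_0(MH). \tag{6.1}$$

Lemma 6(4) gives $\nu_0(y_i^4)\le Cs^2$. The Poincaré inequality for (2.1) gives $0\le\operatorname{Cov}(\tanh\phi)\le6\lambda I$. The matrix $\operatorname{Cov}_{\nu_0}(\sigma)$ has the same off-diagonal entries and unit diagonal, so it equals $I+O(\lambda)$ in operator norm. Thus $\nu_0(\tanh^2y_i)=s(1+O(\lambda))$.

Finally,
$$\partial_jH=-\sum_iK'_{ij}\tanh^2y_i+O\Big(\sum_i(K'_{ij})^2(|y_i|+|K'_{ij}|)\Big).$$
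Hence $\nu_0|\partial H|^2\le Cn(\lambda^2s^2+s^3)$, and the Poincaré inequality gives $|\nu_0(MH)|\le Cn\lambda s$.

By (6.1), $\chi=1-s(1+O(\lambda))+O(1/n)$. The equation $\beta_n^c\,\chi(\beta_n^c)=1$ now gives the claimed expansion. ∎

### 6.2 Proof of Corollary 3

Here $\beta=\theta d$. We can choose sets $\mathcal G_n$ of probability tending to one so that every sequence of graphs from them has the following properties.

1. $\|A/d-\Pi\|_{2\to2}\le3/\sqrt d$. This follows from Friedman's theorem [Fr].
2. The graphs converge locally to the $d$-regular tree.
3. Under $\mu$, the law of $n^{1/4}m$ converges to the law with density proportional to $e^{-g_dx^4/12}$. This is [PS, Theorem 1.1], which gives convergence in Kolmogorov distance, in probability over the graph.

By property 1, (H) holds for large $d$. We check the three limits required in Theorem 1.

**The limits $\kappa$ and $g$.** Put $\kappa_n=\sqrt n(\beta-1/\chi_n)$. By (4.1), $n^{1/4}h/\beta$ has the limit law in property 3. By (4.2), its density on $[-1,1]$ is proportional to
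$$\exp\big\{\beta\chi_n\kappa_n\,x^2/2-(\beta\chi_n)^4g_n\,x^4/12+O(n^{-1/4})\big\}.$$
If $|\kappa_n|\to\infty$ along a subsequence, the law conditioned on $[-1,1]$ would concentrate on $\{-1,0,1\}$, contradicting property 3. So $\kappa_n$ is bounded and $\beta\chi_n\to1$.

Comparing subsequential limit densities gives $\kappa_n\to0$ and $g_n\to g_d$. Since $b_n^2\le\sqrt n$ for large $n$, we get $\kappa=0$ on every allowed scale.

**The limit $D$.** It remains to show that $\tau_n$ has a limit depending only on $d$. Put $y_n(h,t)=\nu_h(P_tm)$. Then
$$\tau_n=\int_0^\infty\partial_hy_n(0,t)\,dt,\qquad |\partial_hy_n(0,t)|\le Ce^{-ct},\qquad |\partial_h^2y_n(h,t)|\le C_t .$$
The last bound comes from Lemmas 7(2) and 11. So it suffices to show that $y_n(h,t)$ converges, for fixed $h$ and $t$, to a limit independent of the sequence of graphs.

*Time zero.* Pass to a subsequence with $\bar m_n(h)\to x$. Under $\nu_h$, we have $m\to x$ in probability. The conditional field at site $i$ is
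$$\theta\sum_{j\sim i}\sigma_j+h-\beta m+O(1/n).$$
So every local limit of $\nu_h$, seen from a uniform vertex, is an Ising Gibbs measure on the tree with coupling $\theta$ and field $h-\beta x$.

When $(d-1)\tanh\theta\le1$, this Gibbs measure is unique for every field [Ge, §12.2]. Its magnetization $m_{\rm tree}$ is nondecreasing in the field. Hence the equation $x=m_{\rm tree}(h-\beta x)$ determines $x$, and with it the local limit.

*Positive times.* Run $L_0$ from $\nu_h$. Its rates are $\exp\{-\sigma_i(\theta\sum_{j\sim i}\sigma_j-\beta m)\}$. We have $\operatorname{Var}m(t)\le C_t/n$. Indeed, by Lemma 11, the martingale $s\mapsto P_{t-s}m(\sigma(s))$ has bracket at most $C_t/n$, and the Poincaré inequality bounds its initial variance by $C_t/n$.

The functions $y_n(h,\cdot)$ are uniformly Lipschitz. Let $y$ be a subsequential limit. On a ball of radius $\ell$ around a uniform vertex, use the basic coupling with the tree dynamics in the time-dependent field $-\beta y(t)$, started from the Gibbs measure just identified. The rates are bounded and Lipschitz in the field. So at interior sites the disagreement probabilities satisfy
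$$p_i(t)\le o(1)+C_d\int_0^t\Big(p_i+\sum_{j\sim i}p_j\Big)ds.$$
Iterating bounds the disagreement probability at the root by $o(1)+(C_dt)^\ell/\ell!$. Let $n\to\infty$ and then $\ell\to\infty$. We find that $y(t)$ is the mean root spin of the tree dynamics driven by $y$.

This self-consistency equation has only one solution. To see this, couple the tree dynamics for two solutions $y$ and $\tilde y$, and let $p(t)$ be the supremum over sites of the disagreement probability. Then $|y-\tilde y|\le2p$ and
$$p(t)\le C_d\int_0^t\big(p+|y-\tilde y|\big)\,ds.$$
Gronwall's lemma gives $p=0$.

Thus $\tau_n$ converges, and so does $D_n$, to a limit $D_d\in[1/2,2]$ that depends only on $d$. Theorem 1 now gives the corollary. ∎
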